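\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{10pt}{10pt}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewenvironment{proof}[1][Proof]{\noindent{\bf #1:}\ }{\ $\blacksquare$\par\medskip}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\phi}{\varphi}
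\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\begin{center}
{\LARGE\bf Simply connected HKT manifolds with a\\[2mm] Lagrangian fibration are hyperk\"ahler}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small \hspace{0.05\linewidth}
\begin{minipage}[t]{0.85\linewidth}
{\bf Abstract}\\
An $SL(n,\HH)$-manifold is a hypercomplex manifold whose Obata
connection preserves a holomorphic volume form. Soldatenkov and
Verbitsky showed that when such a manifold is compact and has an HKT
metric, every smooth holomorphic Lagrangian fibration on it has a
K\"ahler base. We prove that if the fundamental group is finite, a
Lagrangian fibration forces the total space to be hyperk\"ahler.
The fibration may be meromorphic, and its fibers and base may be
singular. The result follows from a criterion: a compact simply
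connected HKT $SL(n,\HH)$-manifold is hyperk\"ahler if and only if it
carries a closed $(1,1)$-current with positive quaternionic Hermitian
part. In particular, when $h^{0,2}=1$, a single divisor in a single
induced complex structure makes the manifold hyperk\"ahler.
\end{minipage}}

\tableofcontents

\section{Introduction}

\subsection{HKT metrics and the Obata holonomy}

A {\bf hypercomplex structure} on a manifold $M$ of dimension $4n$ is
an action of the quaternions on $TM$ for which $I$, $J$ and $K$ are
integrable. Exactly one torsion-free connection $\nabla$ commutes with
this action \cite{Ob}. One speaks of an {\bf $SL(n,\HH)$-manifold}
when the holonomy of $\nabla$ lies in $SL(n,\HH)$, and of a
{\bf hyperk\"ahler manifold} when it lies in $Sp(n)$. In this paper the
word ``hyperk\"ahler'' always refers to the given triple $I,J,K$.

The role of K\"ahler metrics in this geometry is played by the HKT
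metrics of Howe and Papadopoulos \cite{HP}. Verbitsky proved that a
compact HKT manifold with trivial canonical bundle is an
$SL(n,\HH)$-manifold \cite{V3}, so compact HKT $SL(n,\HH)$-manifolds are
the quaternionic counterpart of Calabi--Yau manifolds. They need not be
hyperk\"ahler. There are nilmanifolds among them \cite{BDV}, and
Swann found simply connected examples \cite{Sw}.

Little is known about their structure. One reason is that the analogue
of Yau's theorem, conjectured by Alesker and Verbitsky \cite{AV}, is
not available. Dinew and Sroka proved it on manifolds already known to
be hyperk\"ahler \cite{DS}; see \cite{GTV,GeV} for recent work on the
locally flat and the locally conformally hyperk\"ahler cases.
A second reason is that $\nabla$ preserves no metric in general, so the
Bochner method does not apply to it. Even for a hypercomplex structure
on a complex torus, compactness of the holonomy was established only
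recently \cite{PV}.

\subsection{Lagrangian fibrations and the Lagrangian diagonal}

Grantcharov and Verbitsky \cite{GV} found a closed positive
$(n,n)$-form $\Psi$ on every $SL(n,\HH)$-manifold. It makes it possible to
speak of holomorphic Lagrangian subvarieties in the absence of a
symplectic form. Fibrations by such subvarieties were studied by
Soldatenkov and Verbitsky \cite{SV2}. Integrating $\Psi\wedge\omega_I$
along the fibers, they obtained a K\"ahler metric on the base of a smooth
Lagrangian fibration whose total space is compact and HKT.

This leaves open how far the total space can be from a hyperk\"ahler
manifold. The most interesting case is that of a simply connected
manifold and a fibration with singular fibers, as for an elliptic K3
surface. In holomorphic symplectic geometry such fibrations do occur
on non-K\"ahler manifolds, namely on those of Bogomolov and Guan (see
\cite{KR}). We show that HKT geometry is rigid in this respect:
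\begin{quote}
{\em A compact HKT $SL(n,\HH)$-manifold with finite fundamental group
which admits a Lagrangian fibration is hyperk\"ahler}
(Theorem \ref{main-fib}).
\end{quote}
Nothing is assumed about the singularities, and the fibers are not
assumed to be tori or to be K\"ahler. The fibration is used only to
produce a closed $(1,1)$-current with a weak positivity property.
Theorem \ref{main} says that the existence of such a current
characterizes hyperk\"ahler manifolds.

Here is the idea of the proof. Rotate $J$ and $K$ around $I$ on one
factor of $M\times M$. The diagonal then becomes Lagrangian, and its
$\Psi$-volume tends to zero with the angle of rotation. Magnifying a
neighbourhood of the diagonal, one arrives at a twisted hypercomplex
structure on the total space of $TM$ with Lagrangian zero section.
This resembles the construction of Feix \cite{F}, but here the structure
is explicit and global. For generic $I$, the tangent sheaf has a subsheaf $S$
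with a hyperholomorphic Hermitian metric, and the horizontal spaces of its
Chern connection are again Lagrangian. Positivity of $\Psi$ and
Stokes' theorem show that the difference between the Chern and Obata
connections is nilpotent. The closed current shows that this difference vanishes
along $S+JS$ (Section \ref{sec-tw}). We obtain a foliation with
hyperk\"ahler leaves. A flat factor of the leaves would give a parallel
vector field, which the current excludes, and leaves without a flat factor
split off (Section \ref{sec-fol}).

Several ingredients are borrowed. The passage from Hermitian--Einstein
metrics to hyperholomorphic ones is Verbitsky's argument \cite{V1},
combined with the limiting procedure of Uhlenbeck and Yau \cite{UY}.
The use of a generic complex structure follows \cite{SV1}. The way in which
recurrence and Rosenlicht's theorem produce Killing fields comes from
Gromov's theory of rigid structures \cite{Gr}.

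Applications are given in Section \ref{sec-app}. Among them is the
Alesker--Verbitsky conjecture for the manifolds considered here; we do
not prove that conjecture in general. We end with examples showing
that neither the fibration nor the condition on the fundamental group
can be omitted.

\section{Preliminaries}

All manifolds are connected, and $C$, $c$ denote positive constants
which may change from line to line.

\subsection{Quaternionic Hermitian parts of 2-forms}

Let $M$ be hypercomplex. Each unit imaginary quaternion $L$ is an
{\bf induced complex structure} on $M$. Hodge types refer to $I$ unless
another structure is named. The curvature $R$ of the Obata connection
is an $SU(2)$-invariant 2-form, that is, it has type $(1,1)$ for all $L$.
Also, $\nabla^{0,1}$ is the holomorphic structure of the tangent bundle.
By the twistor construction, $J$ and $\nabla$ are real analytic in
$I$-holomorphic coordinates.

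For a 2-form $\beta$ and a tangent vector $Z$ put
\[
\beta^L(Z)=\frac12\sum_q\beta(qZ,LqZ),
\]
where $q$ runs through an orthonormal basis of $\HH$. For instance,
$\beta^I(Z)=\beta(Z,IZ)+\beta(JZ,KZ)$. For real $\beta$ this is a quaternionic
Hermitian quadratic form, and it depends linearly on $L$.
If $\beta$ has type $(1,1)$ for $L$, then $\beta^{L'}=0$ for $L'\perp L$,
and we write $\beta^+=\beta^L$. In this case $\beta^+=0$ exactly when
$\beta$ is $SU(2)$-invariant, and $\beta\geq0$ implies $\beta^+\geq0$.

Since $\nabla$ has no torsion, every 1-form $\lambda$ satisfies
\begin{equation}\label{div}
(d\lambda)^L(Z)=\sum_q(\nabla_{qZ}\lambda)(LqZ).
\end{equation}
Hence $(d\lambda)^L=(d\lambda')^I$, where $\lambda'\circ I=\lambda\circ L$.
Likewise, for a function $u$ the form
$(i\partial_L\bar\partial_Lu)^+(Z)=\frac12\sum_q\nabla du(qZ,qZ)$
does not depend on $L$.

A quaternionic Hermitian metric $g$, with Hermitian forms $\omega_L$, is
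{\bf HKT} if the $(2,0)$-form $\Omega=\omega_J+i\omega_K$ is
$\partial$-closed. Equivalently, $d\omega_I$ has $SU(2)$-weight one.
The condition does not change when the triple $I,J,K$ is rotated.
We abbreviate $\omega=\omega_I$.

\subsection{The holomorphic Lagrangian calibration}

Now let $M$ be an $SL(n,\HH)$-manifold, $dV$ a parallel volume form, and
$\Phi_L$ a parallel form of type $(2n,0)$ for $L$. The calibration $\Psi$ of
\cite{GV,SV2} is the $(n,n)$-component of a suitably normalized $\Phi_J$.
Rotating it by $SU(2)$ gives a form $\Psi_L$ for each $L$.
An $I$-complex subspace $\cH\subset T_xM$ is {\bf Lagrangian} if
$T_xM=\cH\oplus J\cH$. The determinant of an $\HH$-linear endomorphism
means its complex determinant; it is real and non-negative.

\begin{lemma}\label{psi}
The form $\Psi$ is closed and has the following properties.
\begin{enumerate}
\item $\Psi\wedge\gamma=0$ for every $SU(2)$-invariant 2-form $\gamma$.
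\item $\Psi$ is positive on Lagrangian subspaces, and
$B^*\Psi=(\det B)\Psi$ for $\HH$-linear $B$.
\item If $\cH$ is Lagrangian, $v\in\Lambda^{2n}\cH$ and $Z\in J\cH$, then
every 2-form $\beta$ satisfies
\[(\Psi\wedge\beta)(v\wedge Z\wedge IZ)=\Psi(v)\,\beta^I(Z).\]
\item For real $(1,1)$-forms $\beta_j$, the ratio
$\Psi\wedge\beta_1\wedge\dots\wedge\beta_n/dV$ is the mixed discriminant
of $\beta_1^+,\dots,\beta_n^+$, up to a positive constant. In particular
it is non-negative when all $\beta_j^+\geq0$.
\item For an HKT metric the forms $\Psi\wedge\omega^k$ are closed.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\Psi$ is parallel, hence closed. An invariant $\gamma$ has type
$(1,1)$ for $J$, so $\Phi_J\wedge\gamma=0$; this gives (1). In a quaternionic basis
$b_1,\dots,b_n$, the form $\Phi_J$ is a positive multiple of
$\bigwedge_a(\omega_I^a-i\omega_K^a)$, where $\omega_L^a$ are the standard
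forms of the line $\HH b_a$. This gives (2). For (3), choose a complex
basis $b_a$ of $\cH$ with $Z=Jb_1$. The claim reduces to the line
$\HH b_1$, where it reads
$(\omega_I^1\wedge\beta)(b_1,Ib_1,Jb_1,Kb_1)=\beta^I(b_1)$.
The product in (4) is $\Phi_J$ times the product of the $(0,2)$-parts of the
$\beta_j$ with respect to $J$. So (4) is the identification of the
Pfaffian with the Moore determinant; see \cite{AV}. Finally,
$\Psi\wedge d\omega=0$ by the weight computation in the proof of the main
theorem of \cite{SV2}, and (5) follows.
\end{proof}

We recall that if $a$ is positive definite and $b$ has eigenvalues
$\lambda_1,\dots,\lambda_n$ relative to $a$, the mixed discriminants of
$(b,a,\dots,a)$ and $(b,b,a,\dots,a)$ are, up to positive numerical factors,
\begin{equation}\label{mixed}
\det a\cdot\sum\lambda_j\qquad\text{and}\qquad
\det a\cdot\Big(\big(\textstyle\sum\lambda_j\big)^2-\sum\lambda_j^2\Big).
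\end{equation}
Here $\det a$ is the Moore determinant.

\subsection{Generic complex structures and hyperholomorphic subsheaves}

From now on $M$ is a compact $SL(n,\HH)$-manifold with an HKT metric $g$.
We assume $n\geq2$, since $SL(1,\HH)=Sp(1)$. The closed form
$\Psi_L\wedge\omega_L^{n-1}$ is a positive function times $\omega_L^{2n-1}$.
Thus $g$ is conformal to a balanced metric, and we use this metric
to define degrees and semistability.

For $a\in H^2(M,\Z)$, the number $\int a\wedge\Psi_L\wedge\omega_L^{n-1}$ is a
linear function of $L$. If $a$ is the Chern class of a line bundle
holomorphic for some $L_0$, this function vanishes on $L_0^\perp$. So it is either
zero or determines $\pm L_0$. Therefore, for all but countably many $L$,
every holomorphic line bundle on $(M,L)$ has degree zero \cite{SV1}.
We call these $L$ {\bf generic}. For generic $L$ all holomorphic
bundles are semistable and there are no divisors. In particular,
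meromorphic maps from $(M,L)$ to projective varieties are constant.

\begin{proposition}\label{sheaf}
Let $I$ be generic. Let $G\neq0$ be a holomorphic subbundle of $TM$ which
admits some connection with $SU(2)$-invariant curvature. Then $G$ has
a saturated subsheaf $S\neq0$ with the following property. Let $\Sigma$ be the set where $S$ is
not a subbundle, and $M^\circ=M\setminus\Sigma$. Then $S|_{M^\circ}$ has a smooth Hermitian metric
$h\geq g|_S$ whose Chern curvature is $SU(2)$-invariant.
\end{proposition}

\begin{proof}
{\bf Step 1.} A semistable bundle of degree zero on a compact Gauduchon
manifold has Hermitian metrics whose mean curvature tends to zero
uniformly \cite{NZ}. Let $H_j$ be such metrics on $G^*$, with curvatures
$F_j$. By Lemma \ref{psi} (1), (5) and Chern--Weil theory,
\[\int_M\tr(F_j\wedge F_j)\wedge\Psi\wedge\omega^{n-2}=0.\]
By \eqref{mixed}, the $L^2$-norm of $F_j^+$ is therefore bounded by a multiple of that of the
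mean curvature. So $|F_j^+|_{H_j}\to0$ in $L^2$.

Regard $H_j$ as a $g$-selfadjoint endomorphism, scaled so that
$\max\tr H_j=1$. Put $\Delta=\Lambda_\omega\ddb$, and let $\partial_g$ be the
$(1,0)$-part of the Chern connection of $g$. As the mean
curvatures are bounded, the Uhlenbeck--Yau inequality gives
\[
s^{-1}\Delta\tr H_j^s\geq|H_j^{-s/2}\partial_gH_j^s|^2-C\tr H_j^s,\qquad 0<s\leq1 .
\]
We draw the usual conclusions (\cite[\S4]{UY}, \cite[\S3.4]{LT}).
A subsequence converges weakly in $W^{1,2}$ and almost everywhere to
some $H\neq0$ with $0\leq H\leq1$. The projection $\lim_{s\to0}(1-H^s)$ onto
$\ker H$ is a weakly holomorphic subbundle, so it agrees almost
everywhere with a saturated subsheaf of $G^*$. Let $S\subset G$ be the
annihilator of this subsheaf, and $r$ its rank. The set $\Sigma$ is analytic of
codimension at least two. On $M^\circ$, the form $H$ is a measurable metric
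on $S^*$, positive almost everywhere.

{\bf Step 2.} Near a point of $M^\circ$ choose holomorphic sections
$\sigma_1,\dots,\sigma_r$ of $G^*$ which project to a frame of $S^*$. Let
$\Gamma$ be their Gram matrix for $H$. Since curvature decreases in
subbundles, the curvature formulas for $H_j$ give in the limit
\begin{equation}\label{weak}
(\ddb|\sigma|_H^2)^+\geq0,\qquad \Delta\log\det\Gamma\geq0,\qquad
\Delta\Gamma\geq\Lambda_\omega(i\partial\Gamma\,\Gamma^{-1}\wedge\bar\partial\Gamma).
\end{equation}
Here $\sigma$ is any local holomorphic section. The last inequality is one of
Hermitian matrices of measures. It survives the weak limit because its
right side is jointly convex in $(\Gamma,\bar\partial\Gamma)$.

The line bundle $\det S^*$ has degree zero, so it has a smooth metric
$k$ of zero mean curvature. The function $u=\log(\det H/k)$ is
subharmonic on $M^\circ$. Since $H\leq1$, it is bounded above by
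$C(1+|\log\operatorname{dist}(\cdot,\Sigma)|)$. As $\Sigma$ has real
codimension at least four, $u$ extends subharmonically to $M$, and so is
constant. Hence $\det\Gamma$ is smooth and positive, and
$\Delta\log\det\Gamma=0$.

{\bf Step 3.} For each constant vector $v$, the bounded function $v^*\Gamma v$ is
subharmonic. So $\Gamma$ has a representative for which every point $x$ is a
Lebesgue point and $\Gamma(y)\leq\Gamma(x)+o(1)$ as $y\to x$. Since
$\det\Gamma$ is continuous and positive, this forces $\Gamma(y)\to\Gamma(x)$.
Pair the last inequality of \eqref{weak} with the continuous
$W^{1,2}$ matrix $\Gamma^{-1}$. The difference of the two sides becomes
$\Delta\log\det\Gamma=0$, so the inequality is an equality. A continuous
$W^{1,2}$ solution of a diagonal elliptic system with smooth right side of
quadratic growth in the gradient is smooth \cite[Ch.~8]{LU}.

Thus $H$ is a smooth metric on $S^*|_{M^\circ}$, and its curvature $F$ satisfies
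$\Lambda_\omega F=0$. The first inequality of \eqref{weak} gives
$(iF)^+(Z)\leq0$ for all $Z$. The sum of these operators over an orthonormal basis is zero, so
$F^+=0$. We take for $h$ the dual metric.
\end{proof}

\section{Lagrangian fibrations and polarizing currents}

\subsection{The main theorem}

\begin{definition}
A {\bf Lagrangian fibration} on $M$ is a dominant meromorphic map
$f\colon(M,L)\dashrightarrow B$ whose fibers have Lagrangian tangent spaces at
general points of $M$. Here $L$ is an induced complex structure and $B$
is an irreducible compact complex space of dimension $n$.
\end{definition}

This includes the holomorphic Lagrangian fibrations of \cite{SV2},
smooth or not. By analyticity, it suffices to check the Lagrangian condition at one
point where $f$ is a submersion.

\begin{definition}
A closed real $(1,1)$-current $T$ on $(M,L)$ is {\bf polarizing} if
$T\geq\gamma$ for a continuous $(1,1)$-form $\gamma$ such that $\gamma^+$ is
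semipositive everywhere and positive definite on a dense set.
\end{definition}

A polarizing current need not be positive. For example, any closed
$(1,1)$-form $\eta$ with $\eta^+>0$ is polarizing. We can now state our
results.

\begin{theorem}\label{main}
A compact HKT $SL(n,\HH)$-manifold with finite fundamental group is
hyperk\"ahler if and only if it has a polarizing current for some
induced complex structure.
\end{theorem}

\begin{theorem}\label{main-fib}
A compact HKT $SL(n,\HH)$-manifold with finite fundamental group which
admits a Lagrangian fibration is hyperk\"ahler.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main-fib}, assuming Theorem \ref{main}]
We may take $L=I$ and $B$ smooth. Choose a smooth modification
$\mu\colon\hat M\to M$ on which $f$ becomes a holomorphic map $\hat f$.
As in \cite{SV2}, let $\beta=\hat f_*\mu^*(\Psi\wedge\omega)$. By Lemma
\ref{psi} (4), (5), this is a closed positive $(1,1)$-current. It is smooth over the
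regular values of $\hat f$. Put $T=\mu_*\hat f^*\beta$, which is again closed and positive.

Let $U\subset M$ be the dense open set over which $\mu$ is an
isomorphism and $\hat f$ takes regular values. Suppose that the tangent space $\cH$ to the fiber at $x\in U$ is
Lagrangian. By Lemma \ref{psi} (3), $\beta$ is positive definite at $f(x)$.
Then $T$ has kernel $\cH$ at $x$. Since $\cH\cap J\cH=0$, we get $T^+>0$ at $x$.
Take $\gamma=\chi T$, where $\chi\colon U\to(0,1]$ is continuous and
decays fast enough near $M\setminus U$. This shows that $T$ is polarizing.
\end{proof}

The K\"ahler form of a hyperk\"ahler metric is polarizing, so only
one direction of Theorem \ref{main} needs proof. It is enough to show that
the holonomy group is compact, and for this we may pass to the universal cover.
{\em Until Section \ref{sec-app} we assume that $M$ is simply connected and that $T\geq\gamma$ is
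a polarizing current on $(M,L)$.} We write
\[T=\eta+i\partial_L\bar\partial_L\phi,\]
where $\eta$ is a smooth closed real form of type $(1,1)$ for $L$, and $\phi$ is
quasi-plurisubharmonic. We rotate the triple $I,J,K$ so that
\begin{equation}\label{triple}
I\text{ is generic},\qquad L=aI+bK,\qquad b\neq0 .
\end{equation}

\subsection{Parallel vector fields}

\begin{lemma}\label{nopar}
Every Obata-parallel vector field on $M$ is zero.
\end{lemma}

\begin{proof}
Let $Z\neq0$ be parallel. The fields $qZ$, $q\in\HH$, generate an action of
$\R^4$ which preserves $I,J,K$ and $dV$. The form
$(i\partial_L\bar\partial_L\phi)^+(Z)=\frac12\sum_q(qZ)^2\phi$ has integral zero, so
\begin{equation}\label{pos}
\int_M\eta^+(Z)\,dV\geq\int_M\gamma^+(Z)\,dV>0 .
\end{equation}

Let $\Omega_t$ be the pullback of $\Omega$ by $t\in\R^4$. Up to a constant,
$\int\Omega_t\wedge\Omega^{n-1}\wedge\bar\Phi_I$ is the integral of
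$\tr_g t^*g$ against a fixed volume form. If $X$ is the $(1,0)$-part of $qZ$, then
$\nabla_X\Omega_t=\partial(\iota_X\Omega_t)$, which contributes zero to the derivative of this
integral. The contribution of $\nabla_{\bar X}$ is the complex conjugate. So the integral does not depend on
$t$. Consequently each $t$ has differential of norm at most $C$ at some point, and this
differential preserves $dV$. The group of affine transformations acts
properly on the frame bundle \cite{Ko}. Hence the image of $\R^4$ in this group is relatively
compact, and its closure is a torus.

Averaging $\eta$ over the torus does not change the left side of
\eqref{pos}. After averaging, $\iota_{qZ}\eta$ is closed, so it equals $du$ for a function $u$. The function
$\eta(qZ,LqZ)=du(LqZ)$ is constant, because $du$ is invariant. It vanishes at a
maximum of $u$. This contradicts \eqref{pos}.
\end{proof}

\section{The twisted tangent bundle}\label{sec-tw}

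Fix $S\subset TM$ and $h$ as in Proposition \ref{sheaf}, and let $r$ be the complex rank of $S$. We view $S|_{M^\circ}$
as an $I$-invariant real subbundle. Let $D$ be the Chern connection of
$h$. For $\xi\in S_x$ define two endomorphisms of $T_xM$ by
\[
A_\xi Z=\nabla_Z\xi-D_Z\xi,\qquad N_\xi=\tfrac12I(A_\xi+JA_\xi J).
\]
The expression $A_\xi Z$ is tensorial and $I$-linear in both $\xi$ and $Z$, since $\nabla$ and $D$
have the same $(0,1)$-part. The operator $N_\xi$ is $\HH$-linear, depends
$\R$-linearly on $\xi$, and satisfies
\begin{equation}\label{AN}
A_\xi=-N_{I\xi}-IN_\xi .
\end{equation}
The aim of this section is the following result.

\begin{theorem}\label{vanish}
For every $\xi\in S|_{M^\circ}$, the operator $A_\xi$ is nilpotent and vanishes on
$S+JS$.
\end{theorem}

We write $\rho=|\xi|_h^2$ and $\delta(\xi)=\det(1+N_\xi)\geq0$.

\subsection{Integration near the singular set}

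By \cite[Lemma 2.1]{DP} there is a function $\ell\leq0$ which is smooth on
$M^\circ$, tends to $-\infty$ along $\Sigma$, and satisfies $\ddb\ell\geq-C\omega$.
Let $\chi$ be a smooth convex non-decreasing function which vanishes on
$(-\infty,-1]$ and has $\chi(0)=1$. The functions $\chi_\epsilon=\chi(\epsilon\ell)$
have compact support in $M^\circ$ and increase to $1$ as $\epsilon\to0$.

\begin{lemma}\label{cutoff}
Let $\Theta$ be a closed positive $(2n-1,2n-1)$-form on $M^\circ$ with
$\int\Theta\wedge\omega<\infty$. Then
\[
\int|\Theta\wedge\ddb\chi_\epsilon|=O(\epsilon),\qquad
\int\Theta\wedge i\partial\chi_\epsilon\wedge\bar\partial\chi_\epsilon=O(\epsilon).
\]
\end{lemma}

\begin{proof}
The form $\Theta\wedge\ddb\chi_\epsilon$ has integral zero and is bounded below by
$-C\epsilon\,\Theta\wedge\omega$. This gives the first estimate. The second integral equals
$-\int\chi_\epsilon\Theta\wedge\ddb\chi_\epsilon$.
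\end{proof}

The function $w=\tr_h(g|_S)$ is bounded. It is the squared norm of the
inclusion $S\to TM$, which is a holomorphic section of $S^*\otimes TM$. The Chern
derivative of this section differs from $A$ by a bounded tensor, and
the curvature of $h$ does not contribute to $(\ddb w)^+$. Hence, for $C$ large, the form
$\hat\omega=C\omega+\ddb w$ satisfies
\begin{equation}\label{dom}
|Z|^2+|(1+N_\xi)Z|^2\leq C(1+\rho)\,\hat\omega^+(Z).
\end{equation}
The forms $\Theta_k=\Psi\wedge\hat\omega^k\wedge\omega^{n-1-k}$, $0\leq k<n$, are closed and
positive on $M^\circ$. If $\int\Theta_k\wedge\omega$ is finite, then
\[
\int\chi_\epsilon\Theta_k\wedge\hat\omega=C\int\chi_\epsilon\Theta_k\wedge\omega+\int w\,\Theta_k\wedge\ddb\chi_\epsilon
\]
stays bounded by Lemma \ref{cutoff}. By induction,
\begin{equation}\label{mass}
\int_{M^\circ}\Psi\wedge\hat\omega^k\wedge\omega^{n-k}<\infty,\qquad 0\leq k\leq n .
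\end{equation}
Apply Lemma \ref{psi} (4) and \eqref{mixed} to the Hermitian form
$|(1+N_\xi)Z|^2$. By \eqref{dom}, whenever $\beta^+\geq0$, $|Y|_g\leq1$ and $\delta(\xi)\neq0$, we have
\begin{equation}\label{bounds}
\begin{aligned}
\delta(\xi)\,dV&\leq C(1+\rho)^n\,\Psi\wedge\hat\omega^n,\\
\delta(\xi)\,\beta^+\big((1+N_\xi)^{-1}Y\big)\,dV&\leq C(1+\rho)^{n-1}\,\Theta_{n-1}\wedge\beta .
\end{aligned}
\end{equation}

\subsection{A Lagrangian distribution}

Let $\pi\colon W\to M$ be the total space of $TM$, and $\xi$ the tautological
section of $\pi^*TM$. Put
\[\nu=\nabla\xi-I\circ\pi_*\colon\ TW\to\pi^*TM .\]
We let $\HH$ act on $TW$ so that the isomorphism
$(\pi_*,\nu)\colon TW\to\pi^*(TM\oplus TM)$ is $\HH$-linear. Then $I$ is the
usual complex structure of the holomorphic tangent bundle.

We have $d^\nabla\pi_*=0$ and $d^\nabla\nu=R\xi$. The last form is horizontal and of
type $(1,1)$ for every induced complex structure $L'$. It follows that $L'$ is integrable on $W$, and that the
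form $\Phi_{L'}(\pi_*)\wedge\Phi_{L'}(\nu)$ is closed. The $(2n,2n)$-form $\tilde\Psi$
obtained from $\Phi_J(\pi_*)\wedge\Phi_J(\nu)$ is a constant linear
combination of these forms. So it is closed, and it satisfies Lemma \ref{psi} (1)--(3).

Let $\cS\subset W$ be the total space of $S|_{M^\circ}$. Give it the measure $dm$
defined by $dV$ and the Lebesgue measure of $h$. In the coordinates $(Z,\nu)$,
the $S$-valued form $\psi=D\xi$ on $\cS$ is
\[\psi=\nu+IZ-A_\xi Z,\]
and $T\cS$ consists of the vectors for which this expression lies in $S$.
Let $\cH=\ker\psi$. By \eqref{AN}, $\cH$ is the image of the Lagrangian subspace
$\{(Z,-IZ)\}$ under the $\HH$-linear map
\[(Z,\nu)\mapsto\big(Z,\,-N_{I\xi}Z+(1+N_\xi)\nu\big).\]
Therefore $\tilde\Psi|_\cH=c\,\delta(\xi)\,\pi^*dV$, and $\cH$ is Lagrangian wherever
$\delta\neq0$. This holds almost everywhere, since $\delta$ is a polynomial in $\xi$ with $\delta(0)=1$.

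The space $J\cH$ consists of the vectors $(Z,(-N_{I\xi}+IN_\xi+I)Z)$, and on
them $\psi=2I(1+N_\xi)Z$. Let $e_1,\dots,e_r$ be a unitary basis of $S_x$, and let
$U_j\in J\cH$ be defined by $\psi(U_j)=e_j$. The quaternionic line through
$U_j$ is tangent to $\cS$, the vectors $JU_j$ and $KU_j$ lie in $\cH$, and
\begin{equation}\label{Zj}
Z_j:=\pi_*U_j=-\tfrac12I(1+N_\xi)^{-1}e_j .
\end{equation}

\begin{lemma}\label{stokes}
Let $\lambda$ be a 1-form on $W$ which is supported over a compact subset of $M^\circ$ and
decays rapidly, with its derivatives, along the fibers of $\cS$. Then for
every induced complex structure $L'$
\[\int_\cS\delta\sum_j(d\lambda)^{L'}(U_j)\,dm=0 .\]
\end{lemma}

\begin{proof}
By \eqref{div}, applied on $W$, we may assume $L'=I$. Let
$\varpi=i\sum\psi_j\wedge\bar\psi_j$, where $\psi_j$ are the components of $\psi$ in the basis $e_j$. The difference $\ddb\rho-\varpi$ is
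given by the curvature of $h$, so it is $SU(2)$-invariant. By Lemma \ref{psi} (1), the form
$\tilde\Psi\wedge\varpi^{r-1}=\tilde\Psi\wedge(\ddb\rho)^{r-1}$ is closed on $\cS$.
By Lemma \ref{psi} (3), every 2-form $\beta$ satisfies
\[\tilde\Psi\wedge\varpi^{r-1}\wedge\beta=c\,\delta\sum_j\beta^I(U_j)\,dm .\]
Now put $\beta=d\lambda$ and apply Stokes' theorem.
\end{proof}

When using this lemma, we extend $\rho$ from $\cS$ to $\pi^{-1}(M^\circ)$ by orthogonal projection.

\begin{proposition}\label{nilp}
The operators $N_\xi$ are nilpotent. In particular $\delta\equiv1$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{stokes} with $L'=I$ and $\lambda=i\chi_\epsilon\bar\partial e^{-\rho/t}$, $t>0$. We have
\[
\sum_j(\ddb\rho)^I(U_j)=2r,\qquad\sum_j(i\partial\rho\wedge\bar\partial\rho)^I(U_j)=2\rho .
\]
By the Cauchy--Schwarz inequality, the square of the term containing $\partial\chi_\epsilon$ is at most
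\[
C_t\int\rho\,e^{-\rho/t}\delta\,dm\cdot
\int e^{-\rho/t}\delta\sum_j(i\partial\chi_\epsilon\wedge\bar\partial\chi_\epsilon)^+(Z_j)\,dm .
\]
This tends to zero by \eqref{mass}, \eqref{bounds} and Lemma \ref{cutoff}.
In the limit,
\[\int_\cS(\rho/t-r)\,e^{-\rho/t}\,\delta\,dm=0\qquad\text{for all }t>0 .\]
Write $\delta=\sum\delta_k$ with $\delta_k$ homogeneous of degree $k$ in $\xi$. Each
$e^{-\rho}\delta_k$ is integrable, by \eqref{bounds} and interpolation. After rescaling,
the identity reads $\sum_kk\,t^{k/2}\int e^{-\rho}\delta_k\,dm=0$. So
$\int e^{-\rho}\delta_k\,dm=0$ for all $k\geq1$. Since $\delta\geq0$, the highest
component which is not identically zero is non-negative. It must therefore be
$\delta_0=1$. Thus $\det(1+sN_\xi)=1$ for all real $s$.
\end{proof}

\subsection{Using the polarizing current}

The next computation shows that $\eta^+$ has a horizontal primitive of
linear growth on $W$.

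\begin{lemma}\label{prim}
Let $\lambda_\eta$ be the 1-form $U\mapsto\eta(\xi,\pi_*U)$ on $W$. With $b$ as in \eqref{triple},
\[(d\lambda_\eta)^J(U)=2b\,\eta^+(\pi_*U).\]
\end{lemma}

\begin{proof}
Since $d\eta=0$,
\[
d\lambda_\eta(U,U')=(\nabla_\xi\eta)(\pi_*U,\pi_*U')+\eta(\nabla_U\xi,\pi_*U')-\eta(\nabla_{U'}\xi,\pi_*U).
\]
The form $\nabla_\xi\eta$ has type $(1,1)$ for $L$, and $J\perp L$, so
$(\nabla_\xi\eta)^J=0$. Put $Z=\pi_*U$. Then $\nabla_{qU}\xi=q\nu(U)+IqZ$, and
\[
(d\lambda_\eta)^J(U)=\sum_q\eta(q\nu(U),JqZ)+\sum_q\eta(IqZ,JqZ).
\]
The first sum changes sign under $q\mapsto Lq$, so it is zero.
The second equals $2\eta^K(Z)=2b\,\eta^+(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish}]
Let $p$ be the largest integer such that $N_\xi^p|_S$ is not identically
zero. Suppose that $p\geq1$. For a quaternionic Hermitian form $Q$ on $T_xM$, $x\in M^\circ$, put
\[
P(Q)=\int_{S_x}e^{-\rho}\sum_jQ(N_\xi^pe_j)\,d\xi .
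\]
By \eqref{Zj} and Proposition \ref{nilp}, $Z_j=-\frac12I\sum_{k\leq p}(-N_\xi)^ke_j$. By
\eqref{mass} and \eqref{bounds}, every homogeneous component of $Z_j$ is
square integrable for $e^{-\rho}dm$. So for any bounded field $Q$ of Hermitian forms, as $t\to\infty$,
\begin{equation}\label{asym}
\int e^{-\rho/t}\sum_jQ(Z_j)\,dm=\frac{t^{r+p}}4\int_{M^\circ}P(Q)\,dV+O(t^{r+p-1/2}).
\end{equation}

Let $\lambda$ be either $\lambda_\eta$ or the pullback of a 1-form with compact support in
$M^\circ$. In both cases $|\lambda(U)|\leq C(1+\sqrt\rho)|\pi_*U|$ on $\cS$.
Apply Lemma \ref{stokes} to $\chi_\epsilon e^{-\rho/t}\lambda$. For fixed $t$, the term with
$d\chi_\epsilon$ tends to zero, by the Cauchy--Schwarz inequality, \eqref{bounds} and Lemma \ref{cutoff}.
Since $|d\rho(qU_j)|\leq2\sqrt\rho$, we obtain
\begin{align*}
\Big|\int e^{-\rho/t}\sum_j(d\lambda)^{L'}(U_j)\,dm\Big|
&\leq\frac Ct\int(1+\rho)\,e^{-\rho/t}\sum_j|Z_j|\,dm\\
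&=O(t^{r+p/2}).
\end{align*}
Compare this with \eqref{asym}, noting that $p/2<p$. For $\lambda=\lambda_\eta$ and $L'=J$, Lemma
\ref{prim} gives
\begin{equation}\label{null}
\int_{M^\circ}P(\eta^+)\,dV=0 .
\end{equation}
For pullbacks and $L'=I$ we find that the $(2n-1,2n-1)$-form $\Theta$ defined by
$\Theta\wedge\beta=P(\beta^I)\,dV$ is closed on $M^\circ$. It is also positive and has
finite mass.

Let $\kappa$ be a smooth convex function which is bounded below and has
$0\leq\kappa'\leq1$. Then $\kappa(\phi)$ is bounded, and local regularization of $\phi$ gives
$i\partial_L\bar\partial_L\kappa(\phi)\geq\kappa'(\phi)(\gamma-\eta)$. The Hermitian part of the left side
may be computed with $I$ in place of $L$. Hence
\[
\int\chi_\epsilon\,\kappa'(\phi)\,P(\gamma^+-\eta^+)\,dV\leq\int\kappa(\phi)\,\Theta\wedge\ddb\chi_\epsilon=O(\epsilon).
\]
Let $\epsilon\to0$ and then $\kappa'\to1$. With \eqref{null} this gives
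$\int P(\gamma^+)\,dV\leq0$. But $\gamma^+\geq0$, and $\gamma^+$ is positive definite on a
dense set. So $P=0$, contrary to the choice of $p$.

Thus $p=0$, that is, $N_\xi$ vanishes on $S$. Being $\HH$-linear, it vanishes on $S+JS$,
and by \eqref{AN} so does $A_\xi$. Finally,
$N_{e^{sI}\xi}=\frac12I(e^{sI}A_\xi+e^{-sI}JA_\xi J)$ has zero $2n$-th power for
all $s$. The highest Fourier coefficient in $s$ gives $A_\xi^{2n}=0$.
\end{proof}

\section{The hyperk\"ahler foliation}\label{sec-fol}

Put $\cL=S+JS$. By Theorem \ref{vanish}, $\nabla_Z=D_Z$ on $S$ for all
$Z\in\cL$. So along curves in $M^\circ$ tangent to $\cL$, Obata parallel transport preserves
$S$, $JS$ and $h$. Let $M'\subset M^\circ$ be the set where $\cL$ has maximal rank.
It is open and of full measure, and on it $\cL$ is tangent to an analytic
totally geodesic foliation.

Let $S_0\subset S$ be the subspace fixed by the restricted holonomy
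of the leaf. By analyticity, it is the common kernel of the curvature of the leaf and its
covariant derivatives. Let $M''\subset M'$ be the set where $\dim S_0$ takes its
minimum over the connected component of $M'$. This is an open set of full measure,
on which $S_0$ is a complex subbundle, flat along the leaves. A curve in
$M^\circ$ which is tangent to $\cL$ and starts in $M''$ stays in $M''$.

In the next two subsections we identify $(TM,I)$ with $E=T^{1,0}M$, and write
\[R(e_1,e_2,e_3)=R(e_1,Je_2)e_3,\qquad e_1,e_2,e_3\in E .\]
This tensor determines the curvature. It is symmetric, by
$SU(2)$-invariance and the first Bianchi identity. For $e\in E$ we put
$\nabla'_e=\nabla_e$ and $\nabla''_e=\nabla_{Je}$. By the second Bianchi identity, $\nabla'R$ is
symmetric in its four arguments.

\subsection{Polynomial growth of the curvature}

\begin{lemma}\label{poly}
Let $X$ be a smooth section of $E$ on an open subset of a hypercomplex
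manifold. Suppose that $\nabla_XX=0$, that $R(X,X,X)=0$, and that $\nabla'X$ is
nilpotent. Then each tensor $\nabla^kR$ is annihilated by a power of $\nabla_X$.
\end{lemma}

\begin{proof}
Let $\cN$ be the set of tensors on $E$ annihilated by a power of $\nabla_X$. It
is closed under sums, products and contractions. Put $\alpha=\nabla'X$ and
$\alpha'=\nabla''X$. For any tensor $\tau$,
\begin{align}
(\nabla_X\nabla'\tau)(e)&=\nabla'_e\nabla_X\tau-\nabla'_{\alpha e}\tau,\label{c1}\\
(\nabla_X\nabla''\tau)(e)&=\nabla''_e\nabla_X\tau-\nabla'_{\alpha'e}\tau+R(X,Je)\tau .\label{c2}
\end{align}
Taking $\tau=X$ in \eqref{c1} gives $\nabla_X\alpha^j=-j\alpha^{j+1}$, so $\alpha\in\cN$.

We shall use the following observation. Let $\alpha$ act on one fixed index of $\tau$, and let $s$ be a
constant. {\em If $\nabla_X\tau+s\,\alpha\tau\in\cN$, then $\tau\in\cN$.} Indeed,
$\nabla_X(\alpha^j\tau)\equiv-(j+s)\alpha^{j+1}\tau$ modulo $\cN$. Since $\alpha^{2n}=0$, descending
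induction on $j$ shows that $\alpha^j\tau\in\cN$ for all $j\geq0$.

Applying the observation to \eqref{c1}, and arguing by induction on the power of $\nabla_X$ which annihilates
$\tau$, we get $\nabla'\cN\subset\cN$. Let $R_j$ be the result of inserting $X$ in $j$
arguments of $R$. The symmetry of $\nabla'R$ gives
\[\nabla_XR_j+(j+1)\,\alpha R_j=\nabla'R_{j+1},\qquad j=0,1,2 .\]
As $R_3=0$, we get in turn $R_2,R_1,R\in\cN$. Next, \eqref{c2} with $\tau=X$ reads
$\nabla_X\alpha'+\alpha\alpha'=R_2$, so $\alpha'\in\cN$. Now \eqref{c2} and the same induction give
$\nabla''\cN\subset\cN$. All components of $\nabla^kR$ are obtained from $R$ by applying
$\nabla'$ and $\nabla''$, so they lie in $\cN$.
\end{proof}

\subsection{The leaves have no flat factor}

\begin{proposition}\label{noflat}
The bundle $S_0$ is zero on $M''$.
\end{proposition}

\begin{proof}
Suppose that $S_0\neq0$ on a component of $M''$.

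{\bf Step 1.} Locally $S_0$ has unitary frames which are parallel along the leaves.
Let $X$ be a constant linear combination of such a frame. Then
$\nabla_XX=\nabla_{\bar X}X=0$ and $R(X,X,X)=0$. The operator $\nabla'X$ vanishes on $\cL$ and
agrees with $A_X$ modulo $\cL$. So it is nilpotent, by Theorem \ref{vanish}.
Thus Lemma \ref{poly} applies to $X$. Moreover, $X+\bar X$ preserves $dV$, since $\tr\nabla'X=0$.

It follows that the geodesic flow on the unit sphere bundle of $(S_0,h)$
preserves the finite measure given by $dV$ and the round measure on the
fibers. The geodesics have $g$-speed at most one, and can leave $M''$ only by approaching
$\Sigma$. The $\epsilon$-neighbourhood of $\Sigma$ has volume $O(\epsilon^4)$, and an orbit which
reaches $\Sigma$ from outside this neighbourhood spends time at least $\epsilon$ in it. So the initial vectors of orbits reaching
$\Sigma$ within a given time have measure $O(\epsilon^3)$ for every $\epsilon$. Hence almost every orbit is
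complete. By Poincar\'e's theorem, almost every orbit is recurrent.

{\bf Step 2.} Let $\mathcal B$ be the $GL(n,\HH)$-bundle of frames of $M$. Let $\mathfrak k$ be the
finite-dimensional Lie algebra of vector fields preserving $I,J,K$. The components of
$R,\nabla R,\dots,\nabla^kR$ define an equivariant analytic map $\tau$ from $\mathcal B$ to a
representation $V$ of $GL(n,\HH)$. Since $M$ is compact, analytic and simply connected,
we may fix $k$ so that every vector in $\ker d\tau$ is the value of the lift of an element
of $\mathfrak k$. This is the Frobenius theorem of Gromov \cite{Gr}, in the form
given in \cite[\S3]{Me}.

The Zariski closure $\mathcal V$ of $\tau(\mathcal B)$ in $V\otimes\C$ is an irreducible
$GL(2n,\C)$-variety. By Rosenlicht's theorem \cite{Ro}, there is an invariant rational map
$f\colon\mathcal V\dashrightarrow\C^m$ which, on a dense invariant Zariski open set, is regular
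and has $\ker df$ equal to the tangent space of the orbit. Then $f\circ\tau$
descends to an analytic map $\bar f$ on an open subset of $M$ of full measure.
Suppose $d\bar f(Z)=0$ for a real vector $Z$ at a point of this subset. The derivative of $\tau$ along a lift of $Z$ is real and
tangent to the complex orbit, hence tangent to the real orbit. So another lift of $Z$ lies in
$\ker d\tau$, and $Z$ is the value of a field from $\mathfrak k$.

{\bf Step 3.} Let $x$ be a point of this subset, and let $X\in S_{0,x}$ be a unit vector with recurrent orbit. Consider the
analytic map $z\mapsto\exp_x(zX+\bar z\bar X)$ near $0\in\C$. Its derivative
$\partial/\partial z$ is the field $X$ of Step 1. Complexify, treating $z$ and $z'=\bar z$ as
independent variables. The pulled back connection, curvature tensors and map $\bar f$ extend holomorphically to a
bidisc.

For fixed $z'$, the map $\tau$ is polynomial in $z$ in a complex frame parallel in $z$, by Lemma \ref{poly}. So $\bar f$ is
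rational in $z$. By the conjugate statement, it is rational in $z'$ for fixed $z$.
A separately rational holomorphic function is rational \cite[Ch.~IX]{BM}.
Hence the restriction of $\bar f$ to the geodesic $t\mapsto\exp_x t(X+\bar X)$ is a rational
function of $t$. This holds near $t=0$, and by analytic continuation wherever it is defined.
Recurrence gives $t_j\to\infty$ with $\bar f(t+t_j)\to\bar f(t)$ for all small $t$.
So this rational function is equal to its limit at infinity, and is constant.
By Step 2, for almost every $x$, all of $S_{0,x}$ consists of values of fields from $\mathfrak k$.

{\bf Step 4.} The $(1,0)$-parts of fields from $\mathfrak k$ are holomorphic. The kernel of the
evaluation map $\mathfrak k\otimes\C\to E_x$ therefore defines a meromorphic map from $(M,I)$ to a
Grassmannian. This map is constant, because $I$ is generic. Choose $x$ as in Step 3
where the evaluation map has maximal rank. There are $Z,Z'\in\mathfrak k$ with
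$Z'(x)=IZ(x)\neq0$. Constancy of the kernel gives $Z'=IZ$ everywhere.
Now both $\nabla Z$ and $I\nabla Z=\nabla Z'$ commute with $J$, so $\nabla Z=0$. This
contradicts Lemma \ref{nopar}.
\end{proof}

\begin{corollary}\label{par}
The set $\Sigma$ is empty, and $S$ is a quaternionic subbundle of $TM$ preserved by $\nabla$.
\end{corollary}

\begin{proof}
Inside $E$, the real subbundle $JS$ corresponds to $S'=J\bar S$. On $M'$, let $S_1$ be the
$h$-orthogonal complement of $S\cap S'$ in $S$. Both $S_1$ and $S'$ are parallel along the leaves.
For $X\in S_1$, $Y\in S'$ and $e\in S+S'$ we get
\[R(e,Y,X)=R(e,X,Y)\in S_1\cap S'=0 .\]
By the symmetry of $R$, the leafwise curvature form of $S_1$, which has type $(1,1)$, thus vanishes
when one of its arguments lies in $S'$ or in $JS'=\bar S$. As the connection is unitary, it also
vanishes when an argument lies in $S$. So $S_1$ is flat along the leaves, and $S_1\subset S_0=0$ on $M''$.
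Hence $S=JS$ on $M''$, and by continuity on $M^\circ$.

Let $B_Z\colon S\to TM/S$ be the second fundamental form of $S$ for $\nabla$. Each $B_Z$ is $\HH$-linear,
and $B_{IZ}=IB_Z$ because $S$ is holomorphic. So $B=0$. Every loop in $M$ can be
approximated by loops in $M^\circ$, so $S$ extends to a parallel subbundle on $M$.
Being saturated, $S$ coincides with this extension.
\end{proof}

\subsection{Splitting of the tangent bundle}

Now $S$ is tangent to a holomorphic foliation of $M$. The metric $h+J^*h$ is
smooth on $M$ and hyperk\"ahler on each leaf.

\begin{proposition}\label{split}
The subbundle $S$ has a holomorphic complement in $TM$.
\end{proposition}

\begin{proof}
We may assume $r=2k<2n$. Let $F_x$ be the universal cover, based at $x$, of the leaf through $x$.
Let $\Phi_S$ be the positive $(2k,0)$-form of unit length on $S$, and write
$\Phi_I=\Phi_S\wedge\Phi_N$, where $\Phi_N$ is a form on $M$ annihilating $S$. Both factors are parallel along the leaves.
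Since $S$ is parallel and $\nabla$ has no torsion, $\Phi_N$ is a basic form. So
$\Phi_N\wedge\bar\Phi_N$ defines an invariant transverse measure.

{\bf Step 1.} We claim that all $F_x$ are compact. By a theorem of Adams and Freire
\cite[Theorem 5.1]{AF}, in a measured foliation of finite total measure whose leaves are
complete with non-negative Ricci curvature, almost every leaf is the product of a compact
manifold and a Euclidean space. By Proposition \ref{noflat}, almost no $F_x$ has a Euclidean factor.
So almost every leaf is compact, and has finite fundamental group by the Cheeger--Gromoll theorem.

The set $U$ of points with compact $F_x$ is therefore non-empty. By Reeb stability it is
open, and each leaf in $U$ has a neighbourhood with a finite cover on which the foliation is
given by a proper holomorphic submersion $\mathrm{pr}\colon Y\to Y_0$ with fibers $F_x$. Put
\[v(x)=\int_{F_x}\Omega^k\wedge\bar\Phi_S .\]
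This is a positive function on $U$, uniformly comparable with the volume of $F_x$.
The form $\Omega^k\wedge\bar\Phi_I$ is closed, hence so is its push-forward $v\bar\Phi_N$. Thus
\[\partial\log v\wedge\bar\Phi_N=-\partial\bar\Phi_N .\]
The right side is smooth on $M$, so $|d\log v|\leq C$ on $U$.

Consider a smooth path $x(t)$, $0\leq t\leq1$, which lies in $U$ for $t<1$. The manifolds $F_{x(t)}$, $t<1$, have
uniformly bounded geometry and bounded volume, hence bounded diameter. By the Cheeger--Gromov compactness theorem, a sequence of
them with $t\to1$ converges to a compact simply connected manifold. Their maps to $M$ converge along a subsequence to a
local isometry onto the leaf through $x(1)$. So $x(1)\in U$, and $U=M$.

{\bf Step 2.} The groups $H^2(F_x,\C)$ form a local system on $M$, which is trivial because
$M$ is simply connected. The period map $x\mapsto H^{2,0}(F_x)$ is a holomorphic map to a Grassmannian,
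hence constant. Its derivative is contraction with the Kodaira--Spencer class. Contraction
with a holomorphic symplectic form is injective on $H^1(F_x,TF_x)$. So the Kodaira--Spencer map
of $\mathrm{pr}$ is zero everywhere.

Also $H^0(F_x,TF_x)\cong H^{1,0}(F_x)=0$. Hence, for each fiber $F$ of $\mathrm{pr}$, the space $H^0(F,TY|_F)$
maps isomorphically to the tangent space of $Y_0$. These sections span a complement to $TF$, which is
holomorphic on $Y$ by Grauert's theorem. The complement is canonical, so it descends to $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that we have a holomorphic decomposition
\[TM=S^1\oplus\dots\oplus S^m\oplus G,\qquad m\geq0,\]
where the $S^j$ are parallel quaternionic subbundles with hyperk\"ahler leaves. The bundle
$G\cong TM/\bigoplus S^j$ inherits from $\nabla$ a connection with $SU(2)$-invariant curvature. If $G\neq0$,
Proposition \ref{sheaf} gives $S\subset G$. By Corollary \ref{par} and Proposition \ref{split}, $S$ is
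another subbundle of the same kind, and it has a holomorphic complement $G'$ in $TM$. Then
$G=S\oplus(G\cap G')$. After finitely many steps, $TM=\bigoplus S^j$.

All the summands are parallel, so $M$ is locally the product of the leaves, and $I,J,K$ descend to each local
factor. Thus the hypercomplex structure is locally a product of hyperk\"ahler structures.
For an analytic connection on a simply connected manifold, the holonomy group equals the local
holonomy group. So the holonomy of $\nabla$ lies in $Sp(n)$.
\end{proof}

\section{Applications and examples}\label{sec-app}

\subsection{Divisors and the quaternionic Monge--Amp\`ere equation}

Irreducible hyperk\"ahler manifolds are simply connected and have
$h^{0,2}=1$. Under these two conditions the fibration can be replaced by a
single divisor.

\begin{corollary}\label{divisor}
Let $M$ be a compact HKT $SL(n,\HH)$-manifold with finite fundamental group. Suppose that, for
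some induced complex structure $L$, the manifold $(M,L)$ has $h^{0,2}=1$ and carries a holomorphic
line bundle of non-zero degree (for instance, it contains a divisor). Then $M$ is hyperk\"ahler.
\end{corollary}

\begin{proof}
Take $L=I$, and let $\eta$ be the Chern form of a line bundle of positive degree. Since $d\eta=0$,
the Hermitian form $\eta^+$ corresponds to a $\partial$-closed real $(2,0)$-form. By the hypothesis on $h^{0,2}$ and the
$\partial\partial_J$-lemma (see \cite[\S\S2, 4]{V4}), this form equals $c\,\Omega+\partial\partial_Ju$ with $u$ real.
The constant $c$ is a positive multiple of the degree. So, after adding to $\eta$ a multiple of $\ddb u$, we have
$\eta^+>0$. Now apply Theorem \ref{main}.
\end{proof}

\begin{corollary}
The Alesker--Verbitsky conjecture holds on the manifolds of Theorem \ref{main-fib} and Corollary
\ref{divisor}. That is, for every HKT form $\Omega$ and every smooth real function $f$ with
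$\int(e^f-1)\,\Omega^n\wedge\bar\Phi_I=0$, there is an HKT form $\Omega+\partial\partial_Ju$ with
\[(\Omega+\partial\partial_Ju)^n=e^f\Omega^n .\]
\end{corollary}

\begin{proof}
Fix a hyperk\"ahler metric. Then $\Omega=\Omega_0+\partial\partial_Ju_0$, where $\Omega_0$ is real and harmonic, hence parallel.
At a maximum of $u_0$ we have $\Omega_0\geq\Omega$, so $\Omega_0$ defines a hyperk\"ahler metric.
For a hyperk\"ahler background form the equation is solved in \cite{DS}.
\end{proof}

\begin{remark}
Theorem \ref{main-fib} can be read as an obstruction, in the spirit of \cite{SV2}.
Let $M$ be a compact simply connected $SL(n,\HH)$-manifold with non-compact holonomy. If $M$ has a Lagrangian
fibration, then it has no HKT metric, whatever the base may be.
\end{remark}

\subsection{Examples}

\begin{example}
The condition on the fundamental group is necessary. Let $\Z[i]^2$ act on $\C^2$ by
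\[(z,w)\mapsto\big(z+a,\ w+az+\tfrac12a^2+b\big),\qquad a,b\in\Z[i].\]
In the coordinates $z$ and $w-z^2/2$ these maps are translations, so the quotient $X$ is a complex torus.
The coordinates $z,w$ give $X$ a complex affine structure with integral, unipotent, non-trivial monodromy.
Its quaternionic double \cite{SV2} is a compact $SL(2,\HH)$-manifold $M$ with a smooth Lagrangian fibration
$f\colon M\to X$. The Obata holonomy of $M$ is unipotent and non-trivial, so $M$ is not hyperk\"ahler.

Let $\eta$ be the pullback of a K\"ahler form on $X$. Then $\eta^+>0$, and $\eta=\omega+\gamma$, where $\omega$ is the
Hermitian form of $\frac12\eta^+$ and $\gamma$ is $SU(2)$-invariant. The form $d\omega=-d\gamma$ has weight one, so $M$ is HKT.
\end{example}

\begin{example}
The fibration is also necessary. Swann's twist construction \cite{Sw} produces compact simply
connected HKT $SL(n,\HH)$-manifolds which are not hyperk\"ahler. By Theorem \ref{main-fib}, none of them has a
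Lagrangian fibration, even a meromorphic one, in any induced complex structure.
\end{example}

\end{document}
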